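\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hol}{H^{1,\mathrm{loc}}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[A short proof of a wavenumber-explicit bound]{Scattering by general
compact obstacles: a short proof of the wavenumber-explicit bound on the
inverse integral operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sound-soft scattering at wavenumber $k$ by an arbitrary compact obstacle in
$\R^n$ can be recast, following Caetano et al, as a first kind integral
equation $A_k\phi=g$ on a compact set $\Gamma$. Chandler-Wilde and Sadeghi
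(arXiv:2601.19456) have bounded $\|A_k^{-1}\|$ by a constant multiple of $k^2$
times the sum of the norms of the interior Dirichlet resolvent and the exterior
cut-off resolvent. We give a short proof of their theorem, in its full
generality and with an explicit constant. The datum $g$ already satisfies
$\Delta g=k^2g$ away from $\Gamma$. Two applications of the product rule turn
this fact into an exact formula for $A_k^{-1}$, and the bound then follows from
the Cauchy--Schwarz inequality. The proof needs no complex wavenumbers, no
Fredholm theory for $A_k$, and no gradient estimate for the resolvent.
\end{abstract}

\subjclass[2020]{Primary 45B05, 31B10; Secondary 35J05, 35P25}
\keywords{Helmholtz equation, first kind integral equation, cut-off resolvent,
scattering}
\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the stability, as the wavenumber $k>0$ grows, of
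an integral equation (IE) for sound-soft acoustic scattering. The obstacle is a
non-empty compact set $O\subset\R^n$, $n\geq2$, of which we ask only that
$\Omega:=\R^n\setminus O$ be connected. The scattered field $u$ solves the
Helmholtz equation $\Delta u+k^2u=0$ in $\Omega$, cancels a given incident
field on $\partial\Omega$, and is outgoing. Here we call a function
\emph{outgoing} if it solves the Helmholtz equation outside some ball and
\[
\partial_ru-\ri ku=o(r^{-(n-1)/2})\quad\text{as } r=|x|\to\infty,
\quad\text{uniformly in } x/r.
\]

Caetano et al \cite{Caetano} reduce this problem to an IE on any compact set
$\Gamma$ with
\[
\partial O\subset\Gamma\subset O.
\]
We fix such a set. Its complement $\Gamma^c$ is the disjoint union of $\Omega$
and the bounded, possibly empty, open set $\Omega_-:=O\setminus\Gamma$. The
field is sought as a Newtonian potential $\cA_k\phi$, the convolution of the
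outgoing fundamental solution of $-\Delta-k^2$ with a density $\phi$ supported
in $\Gamma$. The boundary condition then becomes an equation
\begin{equation}\label{eq:ie}
A_k\phi=g,
\end{equation}
with $A_k$ defined in \eqref{eq:Ak} below. When $\Omega$ is Lipschitz and
$\Gamma=\partial\Omega$, this is equivalent to the classical single-layer
boundary IE.

For second kind boundary IEs on Lipschitz domains, a method for converting
resolvent estimates into $k$-explicit bounds on the inverse operator was
developed in \cite{Spence,CSGS}. Chandler-Wilde and Sadeghi \cite{CS} achieved
the same for \eqref{eq:ie}, with no regularity assumption on $O$ or $\Gamma$.
Our contribution is a simpler proof of their main theorem, by way of a formula
for the solution of \eqref{eq:ie}.

The paper is arranged as follows. In \S\ref{sec:two} we state the theorem and
compare our argument with earlier ones. Sections \ref{sec:fs} and \ref{sec:IE}
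record the standard facts that we use about the function spaces and boundary
value problems involved. The proof is in \S\ref{sec:proof}.

\section{The main result and its significance}\label{sec:two}

\subsection{The main result}\label{sec:main}

Write $(u,v):=\int_{\R^n}u\cdot\bar v\,\rd x$ whenever the integrand is
integrable. Let $H^1_k$ be the space $H^1(\R^n)$ with the inner product
\[
(u,v)_k:=(\nabla u,\nabla v)+k^2(u,v).
\]
Let $H^{-1}_k$ be its anti-dual $H^{-1}(\R^n)$, with the dual norm and with the
pairing $\langle\cdot,\cdot\rangle$ that extends $(\cdot,\cdot)$. The elements
of $H^{-1}_k$ supported in $\Gamma$ form the subspace $H^{-1}_\Gamma$.

Let $\widetilde H^1(\Gamma^c)$ be the closure of $C_0^\infty(\Gamma^c)$ in
$H^1_k$, let $W_k$ be its orthogonal complement in $H^1_k$, and let $P_k$ be
the orthogonal projection onto $W_k$. By a \emph{cut-off} we mean a function
$\chi\in C_0^\infty(\R^n)$ with $0\leq\chi\leq1$ that equals $1$ in a
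neighbourhood of $\Gamma$. The operator in \eqref{eq:ie} is
\begin{equation}\label{eq:Ak}
A_k:H^{-1}_\Gamma\to W_k,\qquad A_k\phi:=P_k(\chi\cA_k\phi),
\end{equation}
which is the same for every cut-off $\chi$ (see \S\ref{sec:fs}). It is called
$A_{k,k}$ in \cite{CS}. We write $\|A_k^{-1}\|_k$ for the norm of its inverse
with respect to the norms of $H^{\pm1}_k$.

Put $R_\Gamma:=\max_{x\in\Gamma}|x|=\max_{x\in O}|x|$ and, for $R>R_\Gamma$,
put $B_R:=\{x:|x|<R\}$ and $\Omega_R:=\Omega\cap B_R$. With $R(k;\Omega)$ the
outgoing Dirichlet resolvent (see \S\ref{sec:IE}), set
\[
C_{k,R}(\Omega):=
\|1_{\Omega_R}R(k;\Omega)1_{\Omega_R}\|_{L^2(\Omega)\to L^2(\Omega)}.
\]
Let $\sigma$ be the spectrum of the Dirichlet realisation of $-\Delta$ on
$L^2(\Omega_-)$, and set
\[
\Sigma(\Omega_-):=\{k>0:k^2\in\sigma\},\qquad
C_k(\Omega_-):=\dist(k^2,\sigma)^{-1}.
\]
If $\Omega_-$ is empty these are to be read as $\emptyset$ and $0$.

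\begin{theorem}[{Chandler-Wilde and Sadeghi \cite[Thm.~2.3]{CS}}]
\label{thm:main}
Let $k_0>0$ and $R>R_\Gamma$. There is a constant $C>0$, depending only on $n$,
$k_0$, $R$ and $R_\Gamma$, such that $A_k$ is invertible and
\[
\|A_k^{-1}\|_k\leq Ck^2\bigl(C_{k,R}(\Omega)+C_k(\Omega_-)\bigr)
\]
for every $k\in[k_0,\infty)\setminus\Sigma(\Omega_-)$. When $\Gamma=O$ this
says that $\|A_k^{-1}\|_k\leq Ck^2C_{k,R}(\Omega)$ for all $k\geq k_0$.
\end{theorem}

The proof, given in \S\ref{sec:proof}, produces an explicit value of $C$, which
tends to $7$ as $k_0\to\infty$.

\subsection{Significance and relationship to earlier work}\label{sec:sig}

Theorem \ref{thm:main} turns any estimate for the resolvents into an estimate
for $A_k^{-1}$. It is the source of the bounds on $A_k^{-1}$ in
\cite[Cors.~2.5, 2.6, 2.8]{CS}: linear growth in $k$ when $\Gamma=O$ is
star-shaped, at most exponential growth when $\Gamma=O$ is smooth, and at most
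polynomial growth in general once a set of wavenumbers of small measure is
removed.

\begin{remark}[\textbf{Comparison with the original proof}]
The proof in \cite[\S5.2]{CS}, which adapts an idea of Spence
\cite[\S3]{Spence}, lifts $g$ to a solution of an auxiliary equation, cuts the
lifting off, and corrects the error with the resolvent. We keep that outline
and make two changes.

First, the lifting in \cite{CS} comes from a second IE, at a complex wavenumber
$\lambda$ with $\lambda^2=k^2+\ri\beta(k)$, and is estimated by a coercivity
argument \cite[Lem.~5.2]{CS}. We use $g$ itself, so there is no auxiliary
problem to solve or estimate.

Second, $\phi$ is bounded in \cite[Lem.~5.1]{CS} by a local $H^1_k$ norm of
$\cA_k\phi$. This calls for $L^2\to H^1_k$ bounds on both resolvents
\cite[Lem.~5.3]{CS}, the exterior one being imported from \cite{CS0}. We
instead test $\phi$ against elements of $W_k$. Orthogonality then removes the
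gradient of $\cA_k\phi$, and the resolvents enter only through the $L^2$ norms
that appear in the theorem.

Our construction also yields the existence of $A_k^{-1}$, which is obtained in
\cite[\S4]{CS} by Fredholm theory. We use no result of \cite{CS}.
\end{remark}

\begin{remark}[\textbf{Origins of the ingredients}]
Lifting Dirichlet data by a solution of $\Delta w=k^2w$ is a device of
Bamberger and Ha Duong \cite{BHD}. That the elements of $W_k$ solve this
equation in $\Gamma^c$ is standard; for $k=1$ see \cite[\S2.1]{Multi}. The
correspondence between \eqref{eq:ie} and a Dirichlet problem in $\Gamma^c$
comes from \cite{Caetano}. The last step of our proof is a cruder form of the
quasi-mode lower bound for the resolvent in \cite{CM}, which serves the same
purpose in \cite{CS}.

Our formula \eqref{eq:formula} is a cut-off version of a classical identity for
the difference of Dirichlet-to-Neumann maps at two values of the spectral
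parameter, here $k^2$ and $-k^2$; see Post \cite[\S1.2]{Post} for an abstract
statement. That statement requires both values to lie outside the Dirichlet
spectrum, which fails for $k^2$ in the exterior domain $\Omega$, and we prove
\eqref{eq:formula} directly.
\end{remark}

\section{Function spaces}\label{sec:fs}

Each $g\in W_k$ satisfies $(g,\psi)_k=0$ for all
$\psi\in C_0^\infty(\Gamma^c)$. In the sense of distributions this says that
\begin{equation}\label{eq:harm}
(\Delta-k^2)g=0\quad\text{in }\Gamma^c,\qquad g\in W_k.
\end{equation}
Each $\phi\in H^{-1}_\Gamma$ annihilates $C_0^\infty(\Gamma^c)$, and hence its
closure. So $\langle\phi,h\rangle=\langle\phi,P_kh\rangle$ for $h\in H^1_k$,
and
\begin{equation}\label{eq:dual}
\|\phi\|_{H^{-1}_k}=\sup\bigl\{|\langle\phi,h\rangle|:
h\in W_k,\ \|h\|_{H^1_k}\leq1\bigr\},\qquad\phi\in H^{-1}_\Gamma.
\end{equation}

As usual, $\Hol(\R^n)$ and $\Hol_0(\Omega)$ consist of the functions whose
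product with every $\psi\in C_0^\infty(\R^n)$ lies in $H^1(\R^n)$ and
$H^1_0(\Omega)$, respectively. By truncation and mollification,
$\widetilde H^1(\Gamma^c)$ contains every function in $H^1(\R^n)$ that vanishes
near $\Gamma$. Hence, for $u\in\Hol(\R^n)$, the function $P_k(\chi u)$ does not
depend on the cut-off $\chi$, and it equals $P_ku$ if $u\in H^1(\R^n)$. We may
therefore extend $P_k$ by setting
\[
P_ku:=P_k(\chi u),\qquad u\in\Hol(\R^n),
\]
so that $A_k=P_k\cA_k$.

The equation $P_kv=0$ is the homogeneous Dirichlet condition on $\Gamma$. To
see this, extend functions on $\Omega$ or $\Omega_-$ by zero to $\R^n$. Taking
closures in
$C_0^\infty(\Gamma^c)=C_0^\infty(\Omega)\oplus C_0^\infty(\Omega_-)$ gives
$\widetilde H^1(\Gamma^c)=H^1_0(\Omega)\oplus H^1_0(\Omega_-)$. Since $\chi$
can be taken equal to $1$ on any given ball, it follows that
\begin{equation}\label{eq:ker}
\{v\in\Hol(\R^n):P_kv=0\}=\Hol_0(\Omega)\oplus H^1_0(\Omega_-).
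\end{equation}

\section{The IE formulation and the Dirichlet problem}\label{sec:IE}

We use three classical facts. They serve to define the objects in Theorem
\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $\phi\in H^{-1}(\R^n)$ has compact support, then $\cA_k\phi$ is
the only outgoing $u\in\Hol(\R^n)$ with $(\Delta+k^2)u=-\phi$ in $\R^n$
\cite[Chs.~6, 7, 9]{McLean}.
\item[(ii)] If $f\in L^2(\Omega)$ has bounded support, then there is exactly
one outgoing $v\in\Hol_0(\Omega)$ with $(\Delta+k^2)v=-f$ in $\Omega$. This
defines $R(k;\Omega)f:=v$, and $C_{k,R}(\Omega)$ is finite
\cite[Lect.~4]{Wilcox}, \cite{NR}.
\item[(iii)] If $k\notin\Sigma(\Omega_-)$ and $f\in L^2(\Omega_-)$, then there
is exactly one $v\in H^1_0(\Omega_-)$ with $(\Delta+k^2)v=-f$ in $\Omega_-$.
By the spectral theorem,
$\|v\|_{L^2(\Omega_-)}\leq C_k(\Omega_-)\|f\|_{L^2(\Omega_-)}$.
\end{enumerate}

If $u\in\Hol(\R^n)$ solves the Helmholtz equation in $\Gamma^c$, then
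$(\Delta+k^2)u\in H^{-1}_\Gamma$. So, by (i), for each $g\in W_k$ the map
$\phi\mapsto u=\cA_k\phi$ is a bijection from the solutions
$\phi\in H^{-1}_\Gamma$ of \eqref{eq:ie} onto the solutions $u\in\Hol(\R^n)$ of
\begin{equation}\label{eq:bvp}
(\Delta+k^2)u=0\ \text{ in }\Gamma^c,\qquad P_ku=g,\qquad u\text{ outgoing}.
\end{equation}

Next let $k\notin\Sigma(\Omega_-)$, and let $f\in L^2(\R^n)$ have compact
support. By (ii), (iii) and \eqref{eq:ker}, the problem
\begin{equation}\label{eq:res}
(\Delta+k^2)v=-f\ \text{ in }\Gamma^c,\qquad P_kv=0,\qquad v\text{ outgoing},
\end{equation}
has exactly one solution $v\in\Hol(\R^n)$, which we call $\cR_kf$. It is given
by (ii) on $\Omega$ and by (iii) on $\Omega_-$, and it vanishes a.e.\ on
$\Gamma$. Hence, if $f$ is supported in $B_R$,
\begin{equation}\label{eq:M}
\|\cR_kf\|_{L^2(B_R)}\leq M_k\|f\|_{L^2(\R^n)},\qquad
M_k:=\max\{C_{k,R}(\Omega),C_k(\Omega_-)\}.
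\end{equation}

\section{Bounding $\|A_k^{-1}\|_k$}\label{sec:proof}

Given a cut-off $\chi$, define
\[
T_kh:=(2k^2\chi+\Delta\chi)h+2\nabla\chi\cdot\nabla h,\qquad h\in H^1_k.
\]
Then the product rule reads
\begin{equation}\label{eq:product}
(\Delta+k^2)(\chi h)=T_kh+\chi(\Delta-k^2)h.
\end{equation}
The function $T_kh$ vanishes outside the support of $\chi$, and
\begin{equation}\label{eq:T}
\|T_kh\|_{L^2(\R^n)}\leq c_kk\|h\|_{H^1_k},\qquad
c_k:=2+\frac{2\|\nabla\chi\|_\infty}{k}+\frac{\|\Delta\chi\|_\infty}{k^2}.
\end{equation}
We apply \eqref{eq:product} once to the datum and once to a test function.

\begin{lemma}\label{lem:formula}
Let $k\in(0,\infty)\setminus\Sigma(\Omega_-)$ and $g\in W_k$, and put
$u:=\chi g+\cR_kT_kg$. Then $A_k\phi=g$ has exactly one solution
$\phi\in H^{-1}_\Gamma$, and
\begin{equation}\label{eq:formula}
\langle\phi,h\rangle=(g,h)_k-(u,T_kh),\qquad h\in W_k.
\end{equation}
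\end{lemma}

\begin{proof}
The function $\chi g$ has compact support and satisfies $P_k(\chi g)=g$. By
\eqref{eq:harm} and \eqref{eq:product}, it also satisfies
$(\Delta+k^2)(\chi g)=T_kg$ in $\Gamma^c$. So $\chi g+v$ solves \eqref{eq:bvp}
if and only if $v$ solves \eqref{eq:res} with $f=T_kg$. Thus $u$ is the unique
solution of \eqref{eq:bvp}, and $\phi:=-(\Delta+k^2)u$ is the unique solution
of $A_k\phi=g$.

For $h\in C_0^\infty(\R^n)$, using that $\chi=1$ near the support of $\phi$,
then \eqref{eq:product}, and then integration by parts, we find that
\begin{align*}
\langle\phi,h\rangle=\langle\phi,\chi h\rangle
&=-\bigl(u,(\Delta+k^2)(\chi h)\bigr)\\
&=\bigl(\chi u,(k^2-\Delta)h\bigr)-(u,T_kh)
=(\chi u,h)_k-(u,T_kh).
\end{align*}
The first and last expressions are continuous in $h\in H^1_k$, so by density
they agree for all such $h$. If $h\in W_k$, then
$(\chi u,h)_k=(P_k(\chi u),h)_k=(g,h)_k$, which gives \eqref{eq:formula}.
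\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a cut-off $\chi$ that is supported in $B_R$ and equals $1$ near
$\{x:|x|\leq R_\Gamma\}$. Let $k\in[k_0,\infty)\setminus\Sigma(\Omega_-)$, so
that $A_k$ is invertible by Lemma \ref{lem:formula}. With $g$, $u$ and $\phi$
as in that lemma, \eqref{eq:M} and \eqref{eq:T} give
\[
\|u\|_{L^2(B_R)}\leq(k^{-1}+c_kkM_k)\|g\|_{H^1_k}.
\]
By \eqref{eq:dual}, \eqref{eq:formula}, \eqref{eq:T} and the Cauchy--Schwarz
inequality,
\[
\|\phi\|_{H^{-1}_k}\leq\|g\|_{H^1_k}+c_kk\|u\|_{L^2(B_R)}.
\]
Together these show that
\begin{equation}\label{eq:explicit}
\|A_k^{-1}\|_k\leq1+c_k+c_k^2k^2M_k.
\end{equation}

To absorb the term $1+c_k$, fix $\theta\in C_0^\infty(\R^n)$ supported in
$\{x:R_\Gamma<|x|<R\}$ with $\|\theta\|_{L^2(\R^n)}=1$. It solves
\eqref{eq:res} with $f=-(\Delta+k^2)\theta$, so \eqref{eq:M} gives
\[
1\leq M_k\|(\Delta+k^2)\theta\|_{L^2(\R^n)}\leq c'k^2M_k,\qquad
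c':=1+k_0^{-2}\|\Delta\theta\|_{L^2(\R^n)}.
\]
Since $c_k\leq c_{k_0}$ and $M_k\leq C_{k,R}(\Omega)+C_k(\Omega_-)$, the
theorem holds with
\[
C=c_{k_0}^2+(1+c_{k_0})c'.
\]
The choices of $\chi$ and $\theta$ involve only $n$, $R$ and $R_\Gamma$, so $C$
has the stated dependence.
\end{proof}

\begin{remark}[\textbf{Only the resolvent near $\Gamma$ matters}]
The cut-off in Lemma \ref{lem:formula} may depend on $k$. Let
$N_k:=\{x:\dist(x,\Gamma)<1/k\}$, and obtain $\chi$ by convolving the indicator
function of $N_{2k}$ with a standard mollifier of radius $1/(4k)$. Then $\chi$
is a cut-off supported in $N_k$, and $c_k$ is bounded in terms of $n$ alone.
The derivation of \eqref{eq:explicit}, with $N_k$ in place of $B_R$, gives
\[
\|A_k^{-1}\|_k\leq
C_n\bigl(1+k^2\|1_{N_k}\cR_k1_{N_k}\|_{L^2(\R^n)\to L^2(\R^n)}\bigr)
\]
for all $k\in(0,\infty)\setminus\Sigma(\Omega_-)$, where $C_n$ depends only on
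the dimension.
\end{remark}

\end{document}
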